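# A short proof that proportional chore division needs $n\log_2 n$ queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhadi and Hajiaghayi proved that proportional division of a chore among $n$ players needs $\Omega(n\log n)$ Robertson–Webb queries. We give a self-contained one-page proof. The adversary always chooses the midpoint of the values that are still possible. This forces Kraft's inequality $\sum_i 2^{-q_i}\le 1$, where $q_i$ is the number of queries put to player $i$. The same argument determines the deterministic query complexity exactly, for both chores and cake: it is $n\lceil\log_2 n\rceil-2^{\lceil\log_2 n\rceil}+n$, the number of queries made by the Even–Paz protocol.

## 1. Introduction

### The model

The chore is the interval $[0,1]$. Each of $n\ge2$ players has a private *valuation* $v_i$, a nonatomic probability measure on $[0,1]$. A deterministic protocol may adaptively put two kinds of query to any player $i$ [4, 6, 9]:

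- $\mathrm{Eval}_i(x,y)$, for $x\le y$, returns $v_i([x,y])$.
- $\mathrm{Cut}_i(x,r)$, for $r\ge0$, returns a point $y$ with $v_i([x,y])=r$, or reports that there is none.

The protocol outputs a partition $X_1,\dots,X_n$ of $[0,1]$. Each piece is a finite union of intervals, whose endpoints need not have appeared in any query. The partition is a *proportional chore division* if $v_i(X_i)\le 1/n$ for all $i$. It is a *proportional cake division* if $v_i(X_i)\ge1/n$ for all $i$. We write $|X|$ for the length of $X$.

### Previous results

Even and Paz [5] gave a protocol with $O(n\log n)$ queries, which works for both problems.

For cake, Woeginger and Sgall [10] proved an $\Omega(n\log n)$ lower bound when the pieces must be intervals, and Edmonds and Pruhs [4] proved it for arbitrary pieces. Cseh and Fleiner [3] gave a different proof that extends to unequal shares. More recently, Arndt, Pruhs and Tran [2] proved the bound for randomized protocols with connected pieces. Arndt, Im, Moseley and Pruhs [1] showed that $O(n)$ Cut queries suffice if Eval queries are not counted.

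For chores, the $\Omega(n\log n)$ lower bound is the main theorem of Farhadi and Hajiaghayi [6]. It holds even when all densities are at least $1/2$. Theirs is the only proof for chores that I know of. It passes to dual valuations and reduces the problem to a one-player search for a short, valuable piece. It then constructs weighted ternary trees whose densities stay below $2$, estimates the densities of their leaves, and runs the Edmonds–Pruhs adversary on these trees.

### What is new

The main contribution is a short direct proof of the following statement, which contains the theorem of [6].

**Theorem 1.** *Every deterministic protocol for proportional chore division makes at least $n\log_2 n$ queries in the worst case. This holds even if all valuations are promised to have densities between $1-\frac1{2n}$ and $2$.*

The whole proof is in Section 2. It uses one lemma, and it needs no duality, auxiliary search problem or trees. The only outside facts it uses are the Arzelà–Ascoli theorem, the intermediate value theorem and the AM–GM inequality.

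The argument is also tight. Section 3 derives the following theorem, which to my knowledge was previously known only up to a constant factor.

**Theorem 2.** *Let $k=\lceil\log_2 n\rceil$. The deterministic worst-case query complexity of proportional chore division is exactly $n(k+1)-2^k$. The same holds for proportional cake division.*

Two ideas come from earlier work. One is to run a separate adversary for each player and limit each query to a constant factor of progress [4, 3]. The other is to test the output against a nearly uniform valuation consistent with all the answers, as in lower bounds for envy-freeness [8, 7]. The new ingredients are the midpoint adversary and the summation over players that gives Kraft's inequality.

## 2. Proof of Theorem 1

For $0<a\le1\le b$, let $V(a,b)$ be the set of valuations with density between $a$ and $b$. Identify a valuation $v$ with the function $F(t)=v([0,t])$. Then $V(a,b)$ consists of the functions with $F(0)=0$, $F(1)=1$ and all difference quotients in $[a,b]$. It is convex, and by Arzelà–Ascoli it is compact in the uniform norm. Since $a>0$, each of its members gives a unique answer to every query.

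**Lemma (midpoint adversary).** *Let $V=V(a,b)$. An adversary can answer the queries to one player so that the following holds after any number $q$ of queries. For every $v\in V$ there is a $w\in V$ such that the valuation*
$$2^{-q}\,v+(1-2^{-q})\,w$$
*is consistent with all the answers.*

*Proof.* The adversary keeps a nonempty compact convex set $K\subseteq V$ of valuations consistent with its answers, starting with $K=V$. For an interval $I$, the numbers $u(I)$ with $u\in K$ form a closed interval. Let $m(I)$ be its midpoint. To *fix* $I$ means to replace $K$ by
$$\{u\in K: u(I)=m(I)\},$$
which is again nonempty, compact and convex. Each query is answered by fixing one interval.

- For $\mathrm{Eval}(x,y)$, answer $m([x,y])$ and fix $[x,y]$.
- For $\mathrm{Cut}(x,r)$ with $r>m([x,1])$, answer "none" and fix $[x,1]$.
- For $\mathrm{Cut}(x,r)$ with $r\le m([x,1])$, answer a point $y$ with $m([x,y])=r$ and fix $[x,y]$.

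In the last case $y$ exists by the intermediate value theorem. Indeed, $y\mapsto m([x,y])$ vanishes at $x$, and it is continuous because it is the average of the minimum and the maximum of a family of $b$-Lipschitz functions. In all three cases, the answer is correct for every valuation in the new $K$.

Now take $v\in V$. We show by induction on $q$ that $K$ contains a valuation $u=2^{-q}v+(1-2^{-q})w$ with $w\in V$. For $q=0$, take $u=v$. Suppose that $u\in K$ has this form and that the next query fixes $I$. A closed interval is symmetric about its midpoint, so some $u'\in K$ has $u'(I)=2m(I)-u(I)$. Hence $(u+u')/2$ belongs to the new $K$. It is a convex combination of $v$, $w$ and $u'$ in which $v$ has weight $2^{-q-1}$. Since $V$ is convex, it has the required form. ∎

*Proof of Theorem 1.* Put $\delta=\frac1{2n}$ and $V=V(1-\delta,2)$. Run the protocol against a separate copy of the adversary for each player. Every finite stage of this run occurs on some input from $V^n$, so we may assume that the run ends. Let $q_i$ be the number of queries put to player $i$, and let $X_1,\dots,X_n$ be the output. Every input consistent with the answers produces this same run. Therefore
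$$u(X_i)\le \tfrac1n\qquad\text{for every $u\in V$ consistent with player $i$'s answers.}\tag{1}$$

In particular, $(1-\delta)|X_j|\le\frac1n$ for every $j$. The lengths sum to $1$, so for every $i$,
$$|X_i|\ \ge\ (1-\delta)|X_i|\ \ge\ (1-\delta)-\tfrac{n-1}{n}\ =\ \delta .$$

Given $i$, let $v$ be the valuation that spreads mass $1-\delta$ uniformly over $[0,1]$ and the remaining mass $\delta$ uniformly over $X_i$. Since $|X_i|\ge\delta$, we have $v\in V$. Also $v(X_i)=(1-\delta)|X_i|+\delta$, while $w(X_i)\ge(1-\delta)|X_i|$ for every $w\in V$. The Lemma and (1) now give
$$\frac1n\ \ge\ (1-\delta)|X_i|+\delta\,2^{-q_i}.$$

Summing over $i$ yields $1\ge(1-\delta)+\delta\sum_i2^{-q_i}$, that is,
$$\sum_{i=1}^n2^{-q_i}\le1.\tag{2}$$

Let $Q=\sum_i q_i$ be the total number of queries. By AM–GM, the left side of (2) is at least $n\,2^{-Q/n}$. Hence $Q\ge n\log_2n$. ∎

## 3. Proof of Theorem 2

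### Lower bound for chores

Every integer $t$ satisfies $1+t\le2^t$. Applying this with $t=k-q_i$ and using (2), we get
$$n(k+1)-Q=\sum_i(1+k-q_i)\le\sum_i2^{k-q_i}\le2^k .$$
Thus $Q\ge n(k+1)-2^k$.

### Lower bound for cake

It suffices to prove (2) for a cake protocol. Put $\delta=\frac1{4n}$ and run the same adversaries with $V=V(\frac12,1+\delta)$. Now every $u\in V$ consistent with player $i$'s answers has $u(X_i)\ge\frac1n$. In particular $(1+\delta)|X_i|\ge\frac1n$, so $|X_i|\ge2\delta$.

Given $i$, let $v$ have density $1+\delta-\delta/|X_i|$ on $X_i$ and $1+\delta$ elsewhere. Then $v\in V$ and $v(X_i)=(1+\delta)|X_i|-\delta$. Every $w\in V$ has $w(X_i)\le(1+\delta)|X_i|$, so the Lemma gives
$$\frac1n\ \le\ (1+\delta)|X_i|-\delta\,2^{-q_i}.$$
Summing over $i$ yields (2).

### Upper bound

We recall the Even–Paz protocol [5] in order to count its queries exactly.

For chores, the invariant is that a group of $s$ players shares an interval $[x,z]$ that costs each of them at most $s/n$. Initially all $n$ players share $[0,1]$. If $s=1$, the player takes the interval.

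Otherwise, put $\ell=\lfloor s/2\rfloor$ and ask each player in the group $\mathrm{Cut}_i(x,\ell/n)$. Let her mark $y_i$ be the answer, replaced by $z$ if the answer is "none" or exceeds $z$. Then
$$v_i([x,y_i])\le\frac{\ell}{n},\qquad v_i([y_i,z])\le\frac{s-\ell}{n}.\tag{3}$$
Let $c$ be the $\ell$-th largest mark. The $\ell$ players with the largest marks recurse on $[x,c]$, with ties broken arbitrarily, and the others recurse on $[c,z]$. By (3), both groups satisfy the invariant.

For cake, the invariant is $v_i([x,z])\ge s/n$. The same queries then return marks in $[x,z]$, and (3) holds with both inequalities reversed. Let $c$ be the $\ell$-th smallest mark. Send the $\ell$ players with the smallest marks to $[x,c]$ and the others to $[c,z]$. This again preserves the invariant.

In both versions, the groups after $d\le k-1$ rounds have size $\lfloor n/2^d\rfloor$ or $\lceil n/2^d\rceil$. Since $2^{k-1}<n\le2^k$, each of the first $k-1$ rounds uses $n$ queries. These rounds leave $2^{k-1}$ groups of size one or two, of which $n-2^{k-1}$ have size two. The total number of queries is therefore
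$$n(k-1)+2\,(n-2^{k-1})=n(k+1)-2^k .\qquad∎$$
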